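\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[parfill]{parskip}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem*{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Discrete Hardy inequality for antisymmetric functions]{An elementary proof of the discrete Hardy inequality for antisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy inequality, antisymmetric functions, integer lattice, Vandermonde determinant.}
\subjclass[2020]{39B62, 26D10, 35A23.}

\begin{abstract}
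We give a short proof of Gupta's Hardy inequality for antisymmetric functions on $\Z^d$, with its explicit constant, for every $d \geq 2$. The proof stays on the lattice and involves only finite sums: we apply the inequality of arithmetic and geometric means on each edge and compute the resulting weight exactly. It improves the leading term of the constant from $d^4/15$ to $d^4/12$. The corresponding inequalities on the torus and on $\R^d$ follow from the discrete ones.
\end{abstract}

\maketitle

\section{Introduction}
The classical \emph{Hardy inequality} on $\R^d$, $d \geq 3$, bounds $\int |\nabla u|^2$ from below by $\frac{(d-2)^2}{4}\int |u|^2|x|^{-2}$. A much larger constant is available if $u$ is \emph{antisymmetric}, meaning that
\begin{equation}\label{anti}
    u(\dots,x_j, \dots, x_i, \dots) = -u(\dots,x_i, \dots, x_j, \dots) \qquad \text{whenever } i \neq j.
\end{equation}

\begin{Theorem}[Hoffmann-Ostenhof, Laptev \cite{HL}]
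Let $d \geq 2$. Every antisymmetric $u \in C_0^\infty(\R^d)$ satisfies
\begin{equation}\label{euclid}
    \frac{(d^2-2)^2}{4} \int_{\R^d} \frac{|u(x)|^2}{|x|^2} dx \leq \int_{\R^d} |\nabla u(x)|^2 dx,
\end{equation}
and the constant cannot be increased.
\end{Theorem}

This paper is about the analogue of \eqref{euclid} on the integer lattice. We write $C_c(\Z^d)$ for the finitely supported complex functions on $\Z^d$, $e_1, \dots, e_d$ for the standard basis, and
$$ |Du(n)|^2 := \sum_{j=1}^d |u(n)-u(n-e_j)|^2. $$
Without antisymmetry, the best constant relating $\sum |Du(n)|^2$ to $\sum |u(n)|^2|n|^{-2}$, for $u(0)=0$, has order $d$ \cite{G23}. Recent preprints show that it is asymptotic to $2d$ \cite{G26, HY}, and that for $d \geq 3$ it equals the Euclidean constant exactly when $d \leq 8$ \cite{A1, A2, L1}. Gupta discovered that antisymmetry raises the order to $d^4$ (see \cite{G}, and also \cite[Appendix A]{Gthesis}). Our aim is to give a simple proof of his theorem. Antisymmetric functions vanish at the origin, and we omit that point from sums with weight $|n|^{-2}$.

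\begin{theorem}[Gupta {\cite[Theorem 1.1]{G}}]\label{thm:main}
Let $d \geq 2$ and $N := \lfloor d/2 \rfloor$, and put
$$ c_d := \frac{11 d^4 - 38 d^2 + 12d +12}{48d}, \qquad P_d := \frac{N(N-1)(2N-1)}{3} + \frac{3-(-1)^d}{2}N^2. $$
Every antisymmetric $u \in C_c(\Z^d)$ satisfies
\begin{equation}\label{hardy}
    C_L^{as}(d)\sum_{n \in \Z^d} \frac{|u(n)|^2}{|n|^2} \leq \sum_{n \in \Z^d} |Du(n)|^2,
\end{equation}
with
$$ C_L^{as}(d) := \frac{(d^2-2)^2}{4}\Big(1+ \frac{c_d}{P_d}\Big)^{-1}. $$
\end{theorem}

The number $P_d$ is called $C_P^{as}(d)$ in \cite{G}. Our proof also shows that the full Euclidean constant survives on the lattice if the weight is shifted.

\begin{theorem}\label{thm:shift}
Let $d \geq 2$ and $b_d := d(2d^2+1)/12$. Every antisymmetric $u \in C_c(\Z^d)$ satisfies
\begin{equation}\label{shift}
    \frac{(d^2-2)^2}{4}\sum_{n \in \Z^d} \frac{|u(n)|^2}{|n|^2+b_d} \leq \sum_{n \in \Z^d} |Du(n)|^2.
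\end{equation}
\end{theorem}

This gives the growth rate found in \cite[Theorem 1.3]{G}, with a lower bound that is better for $d \geq 4$. The upper bound is the one from \cite{G}.

\begin{theorem}\label{thm:growth}
For $d \geq 2$, let $S_L(d)$ be the largest constant that can replace $C_L^{as}(d)$ in \eqref{hardy}. Then
\begin{equation}\label{growth}
    \frac{(d^2-2)^2}{4}\Big(1+ \frac{b_d}{P_d}\Big)^{-1} \leq S_L(d) \leq 2dP_d.
\end{equation}
\end{theorem}

\begin{remark}
Since $P_d/d^3 \to 1/12$, the two bounds in \eqref{growth} are asymptotic to $d^4/12$ and $d^4/6$, whereas $C_L^{as}(d)$ is asymptotic to $d^4/15$.
\end{remark}

In \cite{G} the lattice inequality is deduced from one on the torus. We go in the opposite direction and recover \cite[Theorems 1.5 and 1.7]{G} as a consequence. Put $Q_d := (-\pi,\pi)^d$ and $\omega(x) := \sum_j \sin^2(x_j/2)$.

\begin{theorem}\label{thm:torus}
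For $d \geq 2$, let $S_\T(d)$ be the largest constant such that
\begin{equation}\label{torus}
    S_\T(d) \int_{Q_d} \frac{|\psi(x)|^2}{\omega(x)} dx \leq \int_{Q_d} |\nabla \psi(x)|^2 dx
\end{equation}
for all smooth antisymmetric $\psi$ that are $2\pi$-periodic in each variable. Then $S_L(d)/4 \leq S_\T(d) \leq dP_d$. In particular $S_\T(d) \geq C_L^{as}(d)/4$, and $S_\T(d)$ has order $d^4$.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{G} passes to the torus by the Fourier transform and expands a square there, using a regularized trigonometric vector field. It then simplifies the resulting double and triple sums, removes the regularization near the planes $x_i=x_j$, and absorbs a remainder with a Poincar\'e inequality. We need none of these steps. We keep only the observation behind that Poincar\'e inequality, namely that $d$ distinct integers have sum of squares at least $P_d$.

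Our starting point is the \emph{Schur test} \cite{S}. Write $m \sim n$ if $m = n \pm e_j$ for some $j$. If positive numbers $F(n,m)$ satisfy $F(n,m)F(m,n) \geq 1$, then
\begin{equation}\label{amgm}
    2|u(n)||u(m)| \leq F(n,m)|u(n)|^2 + F(m,n)|u(m)|^2,
\end{equation}
and summing over edges gives a Hardy inequality with weight $2d - \sum_{m \sim n} F(n,m)$. The usual choice is $F(n,m) = \phi(m)/\phi(n)$, which is the ground state method on graphs (see \cite{KPP}). The Euclidean problem suggests $\phi(n) = V(n)(|n|^2+c)^{-a}$, where $V$ is the Vandermonde determinant. Then
$$ \frac{\phi(m)}{\phi(n)} = \frac{V(m)}{V(n)}(1+\xi)^{-a}, \qquad \xi = \frac{|m|^2-|n|^2}{|n|^2+c}, $$
which is awkward to sum over $m$. Our observation is that $(1+\xi)^{-a}$ may be replaced by its Taylor polynomial of degree two. The condition $F(n,m)F(m,n) \geq 1$ still holds, so there is no remainder to estimate, and the sum over $m$ now has a closed form.

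The closest earlier argument we know is Alpay's proof of the sharp Hardy inequality on $\Z^3$ \cite{A1}. It also uses edge factors that approximate a ground state ratio without being one. Those factors are rational and exactly reciprocal, and their sum is estimated by concavity. The role of $V$ in the Euclidean problem goes back to \cite{HL}, and $\nabla V/V$ enters the Euclidean vector fields of \cite{G} and \cite{K}. That $V$ is harmonic on the lattice is well known, see K\"onig, O'Connell and Roch \cite{KOR}.

Section \ref{sec:lattice} contains the complete proofs of Theorems \ref{thm:main}, \ref{thm:shift} and \ref{thm:growth}, and relies on no outside result. The other two sections draw consequences: Theorem \ref{thm:torus} in Section \ref{sec:torus}, and inequality \eqref{euclid} in Section \ref{sec:euclid}.

\section{Antisymmetric Hardy inequality on the integer lattice}\label{sec:lattice}
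Let
$$ V(n) := \prod_{i<j}(n_j-n_i) = \det\big(n_j^{\,r}\big)_{0 \leq r \leq d-1,\ 1 \leq j \leq d}, $$
and let $\Omega := \{n \in \Z^d : V(n) \neq 0\}$ be the set of points with distinct coordinates. By \eqref{anti}, antisymmetric functions vanish outside $\Omega$. The smallest sum of squares of $d$ distinct integers is the sum of the first $d$ terms of $0,1,1,4,4,9,9,\dots$, that is,
\begin{equation}\label{pauli}
    \min_{n \in \Omega} |n|^2 = P_d.
\end{equation}
We first evaluate three sums over the neighbours of a point.

\begin{lemma}\label{lem:moments}
For $n \in \Z^d$ put $M_k(n) := \sum_{m \sim n} (|m|^2-|n|^2)^k\, V(m)$. Then
$$ M_0(n) = 2d\,V(n), \qquad M_1(n) = 2d^2\,V(n), \qquad M_2(n) = 8(|n|^2+b_d)\,V(n). $$
\end{lemma}

\begin{proof}
We use a standard property of determinants. Let $T$ be a linear operator on polynomials in $t$ such that $Tt^r = \lambda_r t^r + (\text{terms of lower degree})$, and let $T^{(j)}$ denote its action in the variable $n_j$. Then
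\begin{equation}\label{trace}
    \sum_{j=1}^d T^{(j)} V = (\lambda_0 + \dots + \lambda_{d-1})V.
\end{equation}
Indeed, by the Leibniz formula, applying $T$ to one column at a time and adding the determinants is the same as doing so with the rows. Applying $T$ to row $r$ multiplies that row by $\lambda_r$ and adds a combination of earlier rows, so it gives $\lambda_r V$.

Since $|n \pm e_j|^2-|n|^2 = 1 \pm 2n_j$, we have $M_k = \sum_j T_k^{(j)}V$, where
$$ T_k p(t) := (1+2t)^k p(t+1) + (1-2t)^k p(t-1). $$
With dots standing for terms of lower degree,
\begin{align*}
    (t+1)^r + (t-1)^r &= 2t^r + r(r-1)t^{r-2} + \cdots,\\
    (t+1)^r - (t-1)^r &= 2rt^{r-1} + \cdots.
\end{align*}
Hence \eqref{trace} applies to the operators $T_0$, $T_1$ and $T_2-8t^2$, with
$$ \lambda_r = 2, \qquad \lambda_r = 2+4r, \qquad \lambda_r = 2+8r+4r(r-1), $$
respectively. The sums over $0 \leq r \leq d-1$ are $2d$, $2d^2$ and $2d+\frac43(d^3-d) = 8b_d$.
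\end{proof}

The next lemma turns these identities into Hardy weights.

\begin{lemma}\label{lem:weight}
Let $a, c>0$ and let $u \in C_c(\Z^d)$ vanish outside $\Omega$. Then
$$ \sum_{n \in \Z^d} |Du(n)|^2 \geq \sum_{n \in \Omega} W(|n|^2)\,|u(n)|^2, $$
where
\begin{equation}\label{W}
    W(s) := \frac{2ad^2}{s+c} - \frac{4a(a+1)(s+b_d)}{(s+c)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta := a(a+1)/2$ and $q(\xi) := 1-a\xi+\beta \xi^2$. Since $a^2<4\beta$, the polynomial $q$ is positive on $\R$. For $n \in \Omega$ and $m \sim n$ define
$$ F(n,m) := \frac{V(m)}{V(n)}\; q\bigg(\frac{|m|^2-|n|^2}{|n|^2+c}\bigg). $$
If $m \notin \Omega$, then $F(n,m)=0$. Suppose that $m \in \Omega$. Each factor $n_j-n_i$ of $V$ is an integer that changes by at most one from $n$ to $m$, so it keeps its sign. Thus $F(n,m)>0$. The arguments $\xi$ and $\eta$ of $q$ in $F(n,m)$ and $F(m,n)$ satisfy $(1+\xi)(1+\eta)=1$. Writing $z := \xi+\eta = -\xi\eta$, so that $\xi^2+\eta^2 = z^2+2z$, we find
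\begin{align*}
    F(n,m)F(m,n) = q(\xi)q(\eta) &= 1 - az - a^2 z + \beta(z^2+2z) + a\beta z^2 + \beta^2z^2\\
    &= 1+\beta(1+a+\beta)z^2 \geq 1.
\end{align*}
Therefore \eqref{amgm} holds on every edge $\{n,m\}$ with both ends in $\Omega$. Summing over these edges, we get
\begin{align*}
    \sum_{n \in \Z^d} |Du(n)|^2 &= 2d\sum_{n \in \Omega}|u(n)|^2 - 2\sum_{\{n,m\}} \operatorname{Re}\big(u(n)\overline{u(m)}\big)\\
    &\geq \sum_{n \in \Omega}\Big(2d - \sum_{m \sim n}F(n,m)\Big)|u(n)|^2.
\end{align*}
Finally, by Lemma \ref{lem:moments},
\[
    \sum_{m \sim n}F(n,m) = \frac{1}{V(n)}\bigg(M_0(n) - \frac{aM_1(n)}{|n|^2+c} + \frac{\beta M_2(n)}{(|n|^2+c)^2}\bigg) = 2d - W(|n|^2). \qedhere
\]
\end{proof}

It remains to choose $a$ and $c$.

\begin{proof}[Proof of Theorem \ref{thm:shift}]
For $c=b_d$ and $a=(d^2-2)/4$, formula \eqref{W} reads
\[
    W(s) = \frac{2a(d^2-2-2a)}{s+b_d} = \frac{(d^2-2)^2}{4(s+b_d)}. \qedhere
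\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d \geq 4$ we have
$$ c_d - b_d = \frac{d^2(d^2-14)+4d+4}{16d} > 0. $$
By \eqref{pauli}, it follows that $|n|^2+b_d \leq (1+c_d/P_d)|n|^2$ on $\Omega$, so \eqref{shift} implies \eqref{hardy}.

For $d=2,3$ we use Lemma \ref{lem:weight} with other parameters. By \eqref{pauli}, it suffices to have $sW(s) \geq C_L^{as}(d)$ for $s \geq P_d$.

If $d=2$, then $P_2=1$, $b_2=3/2$ and $C_L^{as}(2) = 8/13 < 2/3$. The choice $a=3/4$, $c=3$ gives
$$ sW(s) = \frac{s(6s+81)}{8(s+3)^2} = \frac23 + \frac{2s^2+147s-144}{24(s+3)^2} \geq \frac23 \qquad (s \geq 1). $$
If $d=3$, then $P_3=2$, $b_3=19/4$ and $C_L^{as}(3) = 1176/295 < 4$. The choice $a=2$, $c=7$ gives
\[
    sW(s) = \frac{s(12s+138)}{(s+7)^2} = 4 + \frac{(s-2)(8s+98)}{(s+7)^2} \geq 4 \qquad (s \geq 2). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The lower bound follows from \eqref{shift}, because $|n|^2+b_d \leq (1+b_d/P_d)|n|^2$ on $\Omega$. For the upper bound we argue as in \cite{G}. Fix $n^* \in \Omega$ with $|n^*|^2=P_d$. Let $u_*$ equal $\operatorname{sgn}\sigma$ at $(n^*_{\sigma(1)}, \dots, n^*_{\sigma(d)})$ for each permutation $\sigma$, and zero elsewhere. This function is antisymmetric. The points of its support have the same coordinate sum, so no two of them are neighbours. Hence
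\[
    \sum_{n} |Du_*(n)|^2 = 2d\sum_{n}|u_*(n)|^2 = 2dP_d \sum_{n} \frac{|u_*(n)|^2}{|n|^2}. \qedhere
\]
\end{proof}

\section{Antisymmetric Hardy inequality on the torus}\label{sec:torus}
Here we reverse the Fourier duality used in \cite{G23, G}. A two-sided version of this duality, for the positive lattice, appears in \cite{L1}.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $\epsilon>0$ and $f := \psi/(\omega+\epsilon)$. Denote by $v(n)$ and $u(n)$ the coefficients of $\psi$ and $f$ in the orthonormal basis $(2\pi)^{-d/2}e^{-in\cdot x}$. Both sequences are antisymmetric and decay rapidly. We apply the lattice inequality to $u$ truncated to the cube $[-R,R]^d$ and let $R \to \infty$. Together with Parseval's identity and $|1-e^{-ix_j}|^2 = 4\sin^2(x_j/2)$, this gives
$$ S_L(d)\sum_{n} \frac{|u(n)|^2}{|n|^2} \leq \sum_n |Du(n)|^2 = 4\int_{Q_d}\omega|f|^2 dx \leq 4 I_\epsilon, $$
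where $I_\epsilon := \int_{Q_d} |\psi|^2(\omega+\epsilon)^{-1}dx = \sum_n v(n)\overline{u(n)}$. By the Cauchy--Schwarz inequality,
$$ I_\epsilon^2 \leq \Big(\sum_n |n|^2|v(n)|^2\Big)\Big(\sum_n \frac{|u(n)|^2}{|n|^2}\Big) \leq \frac{4I_\epsilon}{S_L(d)}\int_{Q_d}|\nabla \psi|^2 dx. $$
For $\psi \neq 0$ we divide by $I_\epsilon$ and let $\epsilon \to 0$. Monotone convergence gives $S_\T(d) \geq S_L(d)/4$.

For the upper bound, let $\psi$ have the coefficients $u_*(n)$ from the proof of Theorem \ref{thm:growth}. Since $\omega \leq d$, we have $\int |\nabla\psi|^2 = P_d\int|\psi|^2 \leq dP_d \int |\psi|^2/\omega$.
\end{proof}

\section{Antisymmetric Hardy inequality on $\R^d$}\label{sec:euclid}
The shift $b_d$ disappears when the lattice spacing tends to zero, so Theorem \ref{thm:shift} contains the Euclidean inequality.

\begin{proof}[Proof of inequality \eqref{euclid}]
Let $u \in C_0^\infty(\R^d)$ be antisymmetric, and let $\epsilon, h>0$ satisfy $h^2b_d \leq \epsilon$. Applying \eqref{shift} to $n \mapsto u(hn)$ and multiplying by $h^{d-2}$, we obtain
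$$ \frac{(d^2-2)^2}{4}\, h^d\sum_n \frac{|u(hn)|^2}{|hn|^2+\epsilon} \leq h^d \sum_n\sum_{j=1}^d \Big|\frac{u(hn)-u(hn-he_j)}{h}\Big|^2. $$
As $h \to 0$, the difference quotients converge uniformly to $\partial_{x_j} u$ and their supports stay in a fixed compact set. Both sides therefore converge to the corresponding integrals. Letting $\epsilon \to 0$ gives \eqref{euclid}.
\end{proof}

\begin{remark}
The same limit would carry any larger constant from \eqref{shift} to \eqref{euclid}. By the sharpness statement in the theorem of Hoffmann-Ostenhof and Laptev, the constant $(d^2-2)^2/4$ in Theorem \ref{thm:shift} is therefore the best possible. We make no such claim for the shift $b_d$.
\end{remark}

\end{document}
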